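\documentclass[a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Bp}{B^\theta_{p,p}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\clT}{\overline{T}}

\begin{document}

\title{Extension and trace results for arbitrary measures\\ on doubling metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
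\maketitle

\noindent{\small{\bf Abstract}
Bj\"orn, Bj\"orn and Shanmugalingam proved that if $\nu$ is a doubling measure on a compact metric space $Z$, then $\Bp(Z)$, $0<\theta<1$, is the trace of a Newtonian space on a uniform domain with a doubling measure and a $1$-Poincar\'e inequality. We determine what remains true for an arbitrary finite measure $\nu$. If $Z$ is metrically doubling, then the trace and extension theorem on the hyperbolic filling holds for all $\theta$ and $p$, with constants independent of $\nu$. The stronger conclusion, that the domain carries a doubling measure with a Poincar\'e inequality, can be achieved for all such $Z$ and $\nu$ if and only if $\theta p<1$. Here the boundary is identified with $Z$ as a measure space. Without metric doubling, this conclusion fails for all $\theta$ and $p$.}

\tableofcontents

\section{Introduction}

A nonlocal energy is often best understood as the boundary trace of a local one. On metric spaces, the local theory works best when the measure is doubling and supports a Poincar\'e inequality, see \cite{BB} and \cite{HKST}. Bj\"orn--Bj\"orn--Shanmugalingam \cite[Theorem~1.1]{BBS} showed that such a local model exists for the Besov space $\Bp(Z)$, $0<\theta<1\le p<\infty$, whenever $Z$ is compact and its measure $\nu$ is doubling. Their model is the uniformized hyperbolic filling of $Z$.

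In this paper we remove the doubling assumption on $\nu$. We only keep its purely metric consequence that $Z$ is \emph{doubling}, i.e.\ that every ball is covered by $N_d$ balls of half the radius. This is the usual setting of nonhomogeneous harmonic analysis, see Hyt\"onen \cite{Hyt}, and it includes every compactly supported measure in $\R^n$. A \emph{measure on $Z$} will mean a finite Borel measure with support $Z$.

Following Gogatishvili--Koskela--Shanmugalingam \cite{GKS}, we equip $\Bp(Z)$ with the norm $\|f\|_{L^p(Z)}+\|f\|_{\theta,p}$, where
\begin{equation}\label{eq-Besov}
\|f\|_{\theta,p}^p=\int_0^\infty\frac{\EE_t(f)}{t^{\theta p}}\,\frac{dt}{t},\qquad
\EE_t(f)=\int_Z\fint_{B(x,t)}|f(x)-f(y)|^p\,d\nu(y)\,d\nu(x).
\end{equation}
For doubling $\nu$ this is equivalent to the double integral used in \cite{BBS}, see \cite[Theorem~5.2]{GKS}. For general $\nu$, our results concern \eqref{eq-Besov}, which by Proposition~\ref{prop-osc} is still invariant under biLipschitz changes of the metric.

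Our first result keeps the domain from \cite{BBS}.

\begin{thm}\label{thm-filling}
Let $\nu$ be any measure on a compact doubling metric space $Z$. Let $X$ be a hyperbolic filling of $Z$ with parameters $\al,\tau>1$, and $X_\eps$ its uniformization with $\eps=\log\al$. For every $\beta>0$ there is a measure $\mu_\beta$ on $X_\eps$ such that
\begin{equation}\label{eq-intPI}
\inf_{c\in\R}\int_B|u-c|\,d\mu_\beta\le Cr\int_{CB}g\,d\mu_\beta
\end{equation}
whenever $B$ is a ball of radius $r$ in $X_\eps$ or its completion, and $g$ is an upper gradient of $u$.

If $0<\theta<1\le p<\infty$ and $\beta=\eps p(1-\theta)$, then there are bounded linear trace and extension operators
\[
\Tr:\Np(X_\eps,\mu_\beta)\to\Bp(Z)\quad\text{and}\quad E:\Bp(Z)\to\Np(X_\eps,\mu_\beta)
\]
with $\Tr Ef=f$. Their norms and the constant $C$ have bounds independent of $\nu$.
\end{thm}

When $\nu$ is doubling, our $\mu_\beta$ is comparable to the one in \cite{BBS}, and \eqref{eq-intPI} is the $1$-Poincar\'e inequality. In general $\mu_\beta$ is not doubling, and most of the local theory is then unavailable. The real question is therefore whether some other domain restores the doubling property.

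Let $(Y,\mu)$ be a complete metric measure space and $\Phi:Z\to Y$ a Borel map. We say that $\Bp(Z)$ is \emph{the trace space of $\Np(Y)$ via $\Phi$} if $u\mapsto u\circ\Phi$ is bounded from $\Np(Y)$ to $\Bp(Z)$, and every $f\in\Bp(Z)$ equals $u\circ\Phi$ a.e.\ for some $u$ with $\|u\|_{\Np(Y)}\le C\|f\|_{\Bp(Z)}$. For doubling $\nu$ this holds with $Y=\overline{X}_\eps$, by \cite[Theorems~11.3 and~12.1]{BBS}. The following is our main result.

\begin{thm}\label{thm-main}
Let $0<\theta<1\le p<\infty$. Then the following are equivalent\/\textup{:}
\begin{itemize}
\item[\textup{(a)}] $\theta p<1$.
\item[\textup{(b)}] For every measure on a compact doubling metric space $Z$, there is a bounded uniform domain $T$, with a measure that is doubling and supports a $1$-Poincar\'e inequality on $T$ and on its completion $\clT$, such that $\Bp(Z)$ is the trace space of $\Np(\clT)=\Np(T)$ via a map $\Phi:Z\to\partial T$. The map $\Phi$ is injective outside a null set, and there is a bounded linear extension operator.
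\item[\textup{(c)}] For every measure on a compact set $Z\subset\R^2$, there is a complete space $Y$, with a doubling measure supporting a $p$-Poincar\'e inequality, such that $\Bp(Z)$ is the trace space of $\Np(Y)$ via some Borel map.
\end{itemize}
\end{thm}

In particular, (b) holds for all $0<\theta<1$ when $p=1$. The domain $T$ is a tree whose doubling and Poincar\'e constants depend only on $p$, see Theorem~\ref{thm-tree}. Its boundary is identified with $Z$ as a measure space. Some such relaxation is unavoidable, since in general no choice of $Y$ admits a biLipschitz $\Phi$ (Remark~\ref{rmk-biLip}). We do not know whether (b) can be achieved with a homeomorphism $\Phi$. The remaining hypothesis on $Z$ cannot be dropped.

\begin{thm}\label{thm-spheres}
There is a measure on a compact metric space $Z$ with the following property. For no $0<\theta<1\le p<\infty$ is $\Bp(Z)$ the trace space of $\Np(Y)$, via any Borel map, for a complete space $Y$ with a doubling measure supporting a $p$-Poincar\'e inequality.
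\end{thm}

Let us compare this with earlier work. Butler \cite{Butler} extended the theorem of \cite{BBS} to complete noncompact spaces, and Huang--Xu \cite{HX} characterized the existence of traces for general radial weights on the filling. In both papers $\nu$ is doubling. Chikalov \cite{Chi} uses truncated fillings to describe Besov spaces for uniformly locally doubling measures. Traces on regular trees were studied by Bj\"orn--Bj\"orn--Gill--Shanmugalingam \cite{BBGS}, and Lemma~\ref{lem-tree} is a version of their doubling and Poincar\'e estimates for nonradial weights.

The key to (a)$\Rightarrow$(b) is that $\Bp(Z)$ is a martingale Besov space for every $\nu$ when $\theta p<1$ (Theorem~\ref{thm-mart}). For Lebesgue measure this is the classical description by Haar functions. Our construction borrows the selection of parents from Christ's dyadic cubes \cite{Christ}. Cubes with thin boundaries for nondoubling measures go back to David--Mattila \cite{DM}. Here we need the boundary of every cell to be small compared with the mass of that same cell, with an exponent arbitrarily close to $1$. We achieve this by letting light cells merge into heavy ones, giving up control of their diameters.

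The paper is organized as follows. Section~\ref{sect-Besov} describes $\Bp(Z)$ by oscillations, and Section~\ref{sect-filling} contains the proof of Theorem~\ref{thm-filling}, along the lines of \cite{BBS}. The partitions are built in Section~\ref{sect-part} and the tree in Section~\ref{sect-tree}. The negative results are proved in Sections~\ref{sect-sharp} and~\ref{sect-spheres}.

\section{Newtonian and Besov spaces}\label{sect-Besov}

\emph{From now on, $0<\theta<1\le p<\infty$, and $\nu$ is a measure on a compact metric space $Z$, scaled so that $\diam Z<1$. Except in Section~\ref{sect-spheres}, $Z$ is doubling.}

\medskip

We write $a\lesssim b$ if $a\le Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$. In Sections~\ref{sect-Besov}--\ref{sect-tree} the constants never depend on $\nu$. The mean of $f$ over $S$ is denoted by $f_S$, and $\|\cdot\|_p$ is the norm in $L^p(Z)$.

A Borel function $g\ge0$ on $(Y,\mu)$ is an \emph{upper gradient} of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ from $x$ to $y$. The space $\Np(Y)$ consists of the everywhere defined functions $u:Y\to\R$ for which
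\[
\|u\|_{\Np(Y)}^p=\int_Y|u|^p\,d\mu+\inf_g\int_Yg^p\,d\mu<\infty.
\]
The infimum is $\int_Yg_u^p\,d\mu$, where $g_u$ is the minimal $p$-weak upper gradient. A \emph{$p$-Poincar\'e inequality} means that $\fint_B|u-u_B|\,d\mu\le Cr(\fint_{CB}g^p\,d\mu)^{1/p}$ for all balls $B$ of radius $r$. If $\mu$ is also doubling, then by \cite[Theorem~4.21]{BB},
\begin{equation}\label{eq-pp}
\int_B|u-u_B|^p\,d\mu\lesssim r^p\int_{CB}g_u^p\,d\mu.
\end{equation}
A noncomplete space is \emph{uniform} if any two points $x,y$ are joined by a curve of length at most $Cd(x,y)$, along which the arc length to the nearer endpoint is at most $C$ times the distance to the boundary in the completion.

Lipschitz functions belong to $\Bp(Z)$, whether or not $Z$ is doubling, and countably many of them separate points. Hence, if $\Bp(Z)$ is a trace space via $\Phi$, then $\Phi$ is automatically \emph{injective outside a null set}.

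For $f\in L^p(Z)$, let
\[
\osc(f,S)=\inf_{c\in\R}\int_S|f-c|^p\,d\nu\quad\text{and}\quad O_t(f)=\sup\sum_i\osc(f,S_i),
\]
where the supremum is over finite families of disjoint Borel sets $S_i$ with $\diam S_i\le t$. Then $O_t^{1/p}$ is a seminorm, and $O_t(f)\le\|f-c\|_p^p$ for all $c\in\R$. Moreover, $O_t$ is nondecreasing in $t$ and constant for $t\ge1$. By Jensen's inequality,
\begin{equation}\label{eq-min}
\min\{\nu(S'),\nu(S'')\}\,|f_{S'}-f_{S''}|^p\le2^p\osc(f,S)\quad\text{if }S',S''\subset S.
\end{equation}
If $A$ is a maximal $t$-separated set and $\la\ge1$, then
\begin{equation}\label{eq-net}
O_t(f)\le\sum_{z\in A}\osc(f,B(z,2t))\quad\text{and}\quad\sum_{z\in A}\osc(f,B(z,\la t))\le C_\la O_{2\la t}(f).
\end{equation}
Indeed, each $S_i$ lies in some $B(z,2t)$ and $\osc(f,\cdot\,)$ is superadditive, while the balls $B(z,\la t)$ split into boundedly many disjoint families.

We shall also use the following observation, see Aldaz \cite{Aldaz}. If $B(y,t)$ is covered by $m$ Borel sets of diameter less than $t$ whenever $F(y)\ne0$, then
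\begin{equation}\label{eq-Aldaz}
\int_Z\fint_{B(x,t)}|F|^p\,d\nu\,d\nu(x)=\int_Z|F(y)|^p\int_{B(y,t)}\frac{d\nu(x)}{\nu(B(x,t))}\,d\nu(y)\le m\|F\|_p^p,
\end{equation}
because each covering set lies in $B(x,t)$ for all of its points $x$.

\begin{prop}\label{prop-osc}
For $f\in L^p(Z)$ and fixed $0<\de<1$,
\[
\|f\|_{\theta,p}^p\simeq\int_0^\infty\frac{O_t(f)}{t^{\theta p}}\,\frac{dt}{t}\simeq\sum_{j=0}^\infty\de^{-j\theta p}O_{\de^j}(f).
\]
In particular, $O_t(f)\lesssim t^{\theta p}\|f\|_{\theta,p}^p$.
\end{prop}

\begin{proof}
The second comparison follows from monotonicity. Let $A$ be a maximal $t$-separated set, $z\in A$ and $B=B(z,2t)$. By \eqref{eq-Aldaz} with $F=(f-c)\chi_B$, the points $x\in B(z,t)$ contribute at most $C\osc(f,B)$ to $\EE_t(f)$. Thus $\EE_t(f)\lesssim O_{4t}(f)$.

For the converse, let $\Lambda>1$. If $\nu(3B)\le\Lambda\nu(B)$, then, as $B\subset B(x,4t)\subset3B$ for $x\in B$,
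\[
\osc(f,B)\le\Lambda\int_B\fint_{B(x,4t)}|f(x)-f(y)|^p\,d\nu(y)\,d\nu(x).
\]
Otherwise we use that $3B\subset B(x,8t)\subset5B$ for $x\in B$, and get for every $c\in\R$,
\[
2^{1-p}\int_B|f-c|^p\,d\nu\le\int_B\fint_{B(x,8t)}|f(x)-f(y)|^p\,d\nu(y)\,d\nu(x)+\frac1\Lambda\int_{5B}|f-c|^p\,d\nu.
\]
Summing over $z$ and using \eqref{eq-net} gives
\[
O_t(f)\le C\Lambda\EE_{4t}(f)+C\EE_{8t}(f)+C\Lambda^{-1}O_{20t}(f),
\]
with $C$ independent of $\Lambda$. Integrate this against $t^{-\theta p-1}\,dt$ over $(t_0,\infty)$. The integrals are finite, so for $\Lambda=2C\cdot20^{\theta p}$ the last term can be absorbed. Now let $t_0\to0$.
\end{proof}

Finally, we record Hardy's inequality. If $b>1$, $u_j\in L^p(Z)$ and the right-hand side below is finite, then $u_j$ converges a.e.\ and in $L^p(Z)$ to some $f$, and
\begin{equation}\label{eq-Hardy}
\sum_{j=0}^\infty b^j\|f-u_j\|_p^p\le C_{b,p}\sum_{j=0}^\infty b^j\|u_{j+1}-u_j\|_p^p.
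\end{equation}
This follows from $\|f-u_j\|_p\le\sum_{i\ge j}\|u_{i+1}-u_i\|_p$ and Young's convolution inequality.

\section{Traces from the hyperbolic filling}\label{sect-filling}

\emph{In this section, $\al,\tau>1$, $\eps=\log\al$ and $\beta>0$.}

\medskip

We recall the construction from \cite{BBS}. Let $A_0\subset A_1\subset\dots$ be maximal $\al^{-n}$-separated subsets of $Z$. The vertices of $X$ at level $n$ are the pairs $(z,n)$ with $z\in A_n$, and $v_0$ is the only vertex at level $0$. Distinct vertices $(z,n)$ and $(y,n)$ are joined by an edge if $B(z,\tau\al^{-n})$ meets $B(y,\tau\al^{-n})$. The vertices $(z,n)$ and $(y,n+1)$ are joined if $B(z,\al^{-n})$ meets $B(y,\al^{-n-1})$.

The space $X_\eps$ is this metric graph with the length metric $d_\eps$ given by the density $e^{-\eps d_X(\cdot,v_0)}$. Thus the edges at a vertex of level $n$ have length $\simeq\al^{-n}$. By \cite[Propositions~4.4, 4.5 and Theorem~5.1]{BBS}, which involve no measure, $X$ has bounded degree, $X_\eps$ is uniform with boundary biLipschitz equivalent to $Z$, and $d(z,y)\lesssim d_\eps((z,n),(y,m))$.

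Order each $A_n$. For $x\in Z$, let $v_n(x)=(z,n)$, where $z$ is the first point in $A_n\cap B(x,\al^{-n})$. Then $v_n(x)$ and $v_{n+1}(x)$ are neighbors. Fix an integer $l\ge0$ with $\al^{-l}\le\tau-1$. By the triangle inequality,
\begin{equation}\label{eq-nbr}
v_n(x)\text{ and }v_n(y)\text{ are equal or neighbors if }d(x,y)\le\al^{-n-l}.
\end{equation}
Put $\la=2\al/(\al-1)>2$ and $B_v=B(z,\la\al^{-n})$ for $v=(z,n)$. This choice of $\la$ ensures that $B_w\subset B_v$ whenever $w$ is a neighbor of $v$ at the next level. To an edge $[v,w]$, whose smaller level is $n$, we give the mass
\[
\mu_\beta([v,w])=e^{-\beta n}\min\{\nu(B_v),\nu(B_w)\},
\]
spread uniformly with respect to the arc length $ds$ of $X_\eps$. The boundary gets measure zero. The balls $B_v$ at each level cover $Z$ with bounded overlap, so $\mu_\beta(X)\simeq\nu(Z)$.

\begin{lem}\label{lem-PI}
Let $1\le q<\infty$ and let $B$ be a ball of radius $r$ in $\overline X_\eps$. If $g$ is an upper gradient of $u$, then there is $c\in\R$ such that
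\[
\int_B|u-c|^q\,d\mu_\beta\lesssim r^q\int_{CB}g^q\,d\mu_\beta.
\]
Moreover, $\int_X|u-u(v_0)|^q\,d\mu_\beta\lesssim\int_Xg^q\,d\mu_\beta$.
\end{lem}

\begin{proof}
If $I$ is a subinterval of an edge, with length $\ell$ and an endpoint $v$, then
\begin{equation}\label{eq-edge}
\int_I|u-u(v)|^q\,d\mu_\beta\le\ell^q\int_Ig^q\,d\mu_\beta.
\end{equation}
If $B$ contains at most one vertex, then it consists of such intervals with a common endpoint and $\ell\le2r$, and we are done.

Otherwise, every edge meeting $B$ has an endpoint in $B$, and every vertex $(z,m)\in B$ satisfies $\al^{-m}\lesssim r$. We can thus find $n\ge0$ with $\al^{-n}\lesssim r$, such that these vertices have levels $m\ge n$ and their first coordinates are at most $\al^{-n}$ apart. Let $h=\max\{n-l,0\}$. By \eqref{eq-nbr}, the vertices $v_h(z)$, $(z,m)\in B$, are pairwise equal or neighbors. Let $v^*$ be one of them with $\nu(B_{v^*})$ maximal. Join $v=(z,m)\in B$ to $v^*$ by the path $\gamma_v$ through $v=v_m(z),v_{m-1}(z),\dots,v_h(z),v^*$. It has length $\lesssim r$.

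Suppose that one of these paths traverses an edge from $w$ to $w'$, where $w$ has level $k$. Then $\nu(B_w)\le\nu(B_{w'})$, and $B_v\subset B_w$ for every $v$ whose path does so. Summing over those $v=(z,m)$ level by level gives
\[
\sum_ve^{-\beta m}\nu(B_v)\lesssim e^{-\beta k}\nu(B_w)\simeq\mu_\beta([w,w']).
\]
Since $|u(v)-u(v^*)|^q\lesssim r^{q-1}\int_{\gamma_v}g^q\,ds$, it follows that
\[
\sum_{v=(z,m)\in B}e^{-\beta m}\nu(B_v)|u(v)-u(v^*)|^q\lesssim r^q\int_{CB}g^q\,d\mu_\beta.
\]
The edges at $v$ have total mass $\lesssim e^{-\beta m}\nu(B_v)$, so \eqref{eq-edge} concludes the proof with $c=u(v^*)$. For $B=\overline X_\eps$ we have $v^*=v_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-filling}]
Inequality \eqref{eq-intPI} is Lemma~\ref{lem-PI}. Let $\beta=\eps p(1-\theta)$ and $b=\al^{\theta p}$, and put
\[
D_n(u)=\sum\min\{\nu(B_v),\nu(B_w)\}\,|u(v)-u(w)|^p,
\]
summed over the edges $[v,w]$ whose smaller level is $n$. By H\"older's inequality, $\sum_nb^nD_n(u)\lesssim\int_Xg_u^p\,d\mu_\beta$. The two sides are comparable if $u$ is linear on each edge.

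Let $u\in\Np(X_\eps,\mu_\beta)$ and $u_n(x)=u(v_n(x))$. Since $x\in B_{v_n(x)}\cap B_{v_{n+1}(x)}$, we have $\|u_{n+1}-u_n\|_p^p\le D_n(u)$. By \eqref{eq-Hardy}, $f=\Tr u:=\lim_nu_n$ exists a.e., and
\[
\sum_{n=0}^\infty b^n\|f-u_n\|_p^p\lesssim\int_Xg_u^p\,d\mu_\beta.
\]
If $\diam S\le\al^{-n-l}$ and $x,y\in S$, then $v_n(x)$ and $v_n(y)$ are equal or neighbors, and $x\in B_{v_n(x)}\cap B_{v_n(y)}$. Testing $\osc(u_n,S)$ with $c=u_n(y)$ shows that $O_{\al^{-n-l}}(u_n)\le D_n(u)$. Hence
\[
O_{\al^{-n-l}}(f)\lesssim\|f-u_n\|_p^p+D_n(u).
\]
Also $O_t(f)\le\|f-u(v_0)\|_p^p$ for all $t$. Proposition~\ref{prop-osc} now gives
\[
\|f\|_{\theta,p}^p+\|f-u(v_0)\|_p^p\lesssim\int_Xg_u^p\,d\mu_\beta.
\]
Moreover, $\nu(Z)|u(v_0)|^p\lesssim\|u\|_{\Np}^p$ by Lemma~\ref{lem-PI}. Thus $\Tr$ is bounded.

Conversely, for $f\in\Bp(Z)$ let $u=Ef$ be linear on the edges, with $u(v)=f_{B_v}$. By \eqref{eq-min} and \eqref{eq-net},
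\[
D_n(u)+\|f-u_n\|_p^p\lesssim O_{C\al^{-n}}(f).
\]
Hence $\int_Xg_u^p\,d\mu_\beta\lesssim\|f\|_{\theta,p}^p$ and $u_n\to f$. As $u(v_0)=f_Z$, Lemma~\ref{lem-PI} also gives $\|u\|_{L^p(\mu_\beta)}\lesssim\|f\|_{\Bp(Z)}$.
\end{proof}

\section{Partitions adapted to the measure}\label{sect-part}

The aim of this section is the following theorem. A function is called \emph{$\PP$-simple} if it is constant on each cell of the partition $\PP$.

\begin{thm}\label{thm-mart}
Let $\theta p<1$. There are $\de=\de(p,\theta,N_d)\in(0,1)$ and nested finite Borel partitions $\FF_0,\FF_1,\dots$ of a set of full measure in $Z$, where $\FF_0$ is trivial and all cells have positive measure, such that for all $f\in L^p(Z)$,
\[
\|f\|_{\theta,p}^p\simeq\sum_{j=0}^\infty\de^{-j\theta p}\|f-f_j\|_p^p,\qquad\text{where }f_j=\sum_{F\in\FF_j}f_F\chi_F.
\]
The comparison constants depend only on $p$, $\theta$ and $N_d$.
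\end{thm}

We first work at a single scale.

\begin{lem}\label{lem-one-scale}
Let $t>0$ and $0<\de<\frac1{24}$. There is a finite Borel partition $\PP$ of $Z$ into cells of positive measure such that the following hold, with $C=C(p,N_d)$.
\begin{itemize}
\item[\textup{(a)}] Each set of diameter at most $t$ meets at most $C$ cells. Each cell $P$ has a subset of diameter at most $t$ and measure at least $\frac12\nu(P)$.
\item[\textup{(b)}] $\sum_{P\in\PP}\osc(f,P)\le CO_t(f)$ for all $f\in L^p(Z)$.
\item[\textup{(c)}] $O_{\de t}(h)\le C\de\,O_t(h)$ for all $\PP$-simple $h$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\rho=t/24$. Enumerate a maximal $\rho$-separated set $z_1,z_2,\dots$ so that $m_i:=\nu(B(z_i,3\rho))$ is nondecreasing. By Fubini's theorem there are $r_i\in[\rho,2\rho]$ such that
\[
\nu(L_i)\le48\de m_i,\quad\text{where }L_i=\{x:|d(x,z_i)-r_i|\le\de t\}.
\]
The sets $Q_i=B(z_i,r_i)\setminus\bigcup_{k<i}B(z_k,r_k)$, which may be empty, partition $Z$.

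Call $i$ and $k$ \emph{close} if $d(z_i,z_k)<5\rho$. Each index is close to at most $D=D(N_d)$ indices, and the corresponding sets $Q_k$ cover $B(z_i,3\rho)$. Among these indices choose $k$ with $\nu(Q_k)$ maximal. Let $s(i)=k$ if $\nu(Q_k)>2D\nu(Q_i)$, and $s(i)=i$ otherwise. In both cases,
\begin{equation}\label{eq-heavy}
Q_{s(i)}\subset B(z_i,7\rho)\quad\text{and}\quad\nu(Q_{s(i)})\ge\frac{m_i}{2D^2}>0.
\end{equation}
Furthermore, for every $k$,
\begin{equation}\label{eq-half}
\sum_{i\ne k,\ s(i)=k}\nu(Q_i)\le\tfrac12\nu(Q_k).
\end{equation}
Since the masses increase, the iterates $s^n(i)$ reach a fixed point $s^\infty(i)$ of $s$. The cells of $\PP$ are the sets $P_k=\bigcup\{Q_i:s^\infty(i)=k\}$, where $k$ runs through the fixed points.

(a) A set of diameter at most $t$ meets boundedly many $Q_i$. Iterating \eqref{eq-half} gives $\nu(P_k)\le2\nu(Q_k)$.

(b) Let $a_i=f_{Q_i}$, with $a_i=a_{s(i)}$ if $\nu(Q_i)=0$, and let $d_i=|a_i-a_{s(i)}|$. As $d_k=0$ at fixed points, \eqref{eq-half} and induction show that
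\[
\sum_i\nu(Q_i)d_{s^n(i)}^p\le2^{-n}\sum_i\nu(Q_i)d_i^p.
\]
Since $|a_i-a_{s^\infty(i)}|\le\sum_{n\ge0}d_{s^n(i)}$, Minkowski's inequality, \eqref{eq-min} and \eqref{eq-net} yield
\[
\sum_i\nu(Q_i)|a_i-a_{s^\infty(i)}|^p\lesssim\sum_i\nu(Q_i)d_i^p\lesssim\sum_i\osc(f,B(z_i,7\rho))\lesssim O_t(f).
\]
Together with $\sum_i\int_{Q_i}|f-a_i|^p\,d\nu\lesssim O_t(f)$, this proves (b).

(c) Let $h_i$ be the value of $h$ on $P_{s^\infty(i)}$. Let $S\ne\varnothing$ have diameter at most $\de t$, and let $i$ be the first index such that $S$ meets $B(z_i,r_i)$. Either $S\subset Q_i$, and then $\osc(h,S)=0$, or $S\subset L_i$. In the latter case $S$ only meets sets $Q_k$ with $k\ge i$ and $k$ close to $i$. Therefore
\[
O_{\de t}(h)\le48\de\sum_{i<k\text{ close}}m_i|h_i-h_k|^p.
\]
For such a pair, $h=h_i$ on $Q_{s(i)}$ and $h=h_k$ on $Q_{s(k)}$. By \eqref{eq-heavy} and $m_i\le m_k$, both sets lie in $B(z_i,12\rho)$ and have measure $\gtrsim m_i$. So $m_i|h_i-h_k|^p\lesssim\osc(h,B(z_i,12\rho))$ by \eqref{eq-min}, and (c) follows from \eqref{eq-net}.
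\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mart}]
Let $\de<\frac1{24}$ be chosen below, and write $[f]_j=O_{\de^j}(f)^{1/p}$. For $j\ge1$ let $\PP_j$ be given by Lemma~\ref{lem-one-scale} with $t=\de^j$. The partition $\PP_0=\{Z\}$ satisfies (a)--(c) with $t=1$.

By (a), each $P\in\PP_{j+1}$ has a \emph{parent} $P'\in\PP_j$ with $\nu(P\cap P')\ge\nu(P)/2C$; we fix one. If $h$ is $\PP_j$-simple, let $Rh$ be the $\PP_{j+1}$-simple function whose value on $P$ is the value of $h$ on $P'$. As $h$ takes this value on a fixed portion of $P$, we have $\int_P|h-Rh|^p\,d\nu\lesssim\osc(h,P)$. Hence, by (b) and (c),
\[
\|Rh-h\|_p\lesssim[h]_{j+1}\lesssim\de^{1/p}[h]_j.
\]
Since $[Rh]_{j+1}\le[h]_{j+1}+\|Rh-h\|_p$, there is $C_1=C_1(p,N_d)$ such that
\begin{equation}\label{eq-R}
\|Rh-h\|_p\le q[h]_j\quad\text{and}\quad[Rh]_{j+1}\le q[h]_j,\quad\text{where }q=C_1\de^{1/p}.
\end{equation}
Because $\theta<1/p$, we can fix $\de$ so that $q\le\frac14\de^\theta$.

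Iterating \eqref{eq-R} shows that $R^kh$ converges in $L^p(Z)$ to a function $h^*$, with $\|h^*-R^kh\|_p\le2q^{k+1}[h]_j$ and $[R^kh]_{j+k}\le q^k[h]_j$. As $[h]_j\le\|h\|_p$, it follows that
\begin{equation}\label{eq-star}
\|h^*-h\|_p\le\tfrac12[h]_j\le\tfrac12\|h\|_p\quad\text{and}\quad[h^*]_{j+k}\le2q^k\|h\|_p\le4q^k\|h^*\|_p.
\end{equation}
For $P\in\PP_j$, each $R^k\chi_P$ is a characteristic function. So $(\chi_P)^*=\chi_{P^*}$ for a Borel set $P^*$, and $\nu(P^*)>0$ by \eqref{eq-star}. The map $h\mapsto h^*$ is linear, $1^*=1$ and $(Rh)^*=h^*$. After discarding a null set, the families $\FF_j=\{P^*:P\in\PP_j\}$ are therefore nested partitions, and every $\FF_j$-simple function is of the form $h^*$ with $h$ $\PP_j$-simple.

Let $f\in L^p(Z)$ and $e_j=\|f-f_j\|_p$. By (b) there is a $\PP_j$-simple $h$ with $\|f-h\|_p\lesssim[f]_j$. Then $[h]_j\lesssim[f]_j$, and so
\[
e_j\le2\|f-h^*\|_p\lesssim[f]_j.
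\]
In the other direction, apply \eqref{eq-star} to the $\FF_i$-simple functions $f_i-f_{i-1}$. Since $f_0$ is constant,
\[
[f]_j\le e_j+\sum_{i=1}^j[f_i-f_{i-1}]_j\le e_j+4\sum_{i=1}^jq^{j-i}(e_i+e_{i-1}).
\]
As $q\de^{-\theta}\le\frac14$, Young's inequality gives $\sum_j\de^{-j\theta p}[f]_j^p\simeq\sum_j\de^{-j\theta p}e_j^p$. Proposition~\ref{prop-osc} concludes the proof.
\end{proof}

\section{A uniform domain with a doubling measure}\label{sect-tree}

The cells in Theorem~\ref{thm-mart} form a tree, but its degrees and the mass ratios between neighbors need not be bounded. We shall replace it by a tree of the following kind.

Let $T$ be a metric tree whose root $o$ has one child and whose other vertices have one or two children. Suppose that each edge $I$ has a \emph{conductance} $c_I>0$, with $c_I\le2c_{I'}$ whenever $I$ and $I'$ share a vertex. Give an edge $I$ between depths $n$ and $n+1$ the length $8^{-n}$ and the uniformly spread mass $\mu(I)=8^{-np}c_I$, and let $\mu(\partial T)=0$. Then
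\begin{equation}\label{eq-cond}
\int_Ig\,ds\le c_I^{-1/p}\|g\|_{L^p(I,\mu)},\quad\text{with equality for constant }g.
\end{equation}

\begin{lem}\label{lem-tree}
The space $T$ is uniform, and $\mu$ is doubling and supports a $1$-Poincar\'e inequality on $T$ and $\clT$. Moreover, $\|u-u(o)\|_{L^p(\mu)}\lesssim\|g\|_{L^p(\mu)}$ if $g$ is an upper gradient of $u$. The constants depend only on $p$. Every $u\in\Np(T)$ extends to $\clT$ with the same norm.
\end{lem}

\begin{proof}
Let $h(\eta)=\dist(\eta,\partial T)$, which is the length of every descending ray from $\eta$. Each point $\eta$ on a geodesic has an endpoint of that geodesic below it, at distance at most $h(\eta)$. So $T$ is uniform.

Let $w=d\mu/ds$, which is comparable on adjacent edges, and let $T_\eta$ be the set of points below $\eta$. The children of an edge $I$ have total mass at most $4\cdot8^{-p}\mu(I)\le\frac12\mu(I)$. Hence $\mu(T_\eta)\lesssim h(\eta)w(\eta)$. If $r\le\frac12h(\eta)$, then $B(\eta,r)$ meets boundedly many edges and has measure $\lesssim rw(\eta)$. Thus
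\begin{equation}\label{eq-below}
\mu(T_\eta\cap B(\eta,r))\lesssim rw(\eta)\quad\text{for all }\eta\in T\text{ and }r>0.
\end{equation}

Let $B=B(\xi,r)$ with $\xi\in\clT$ and $r\le4\diam T$. Let $\xi_s$ be the point on the geodesic from $\xi$ to $o$ at distance $\min\{s,d(\xi,o)\}$ from $\xi$. For $\frac14r\le s\le2r$ we have $h(\xi_s)\simeq h(\xi_r)$, and so $w(\xi_s)\simeq w(\xi_r)$. The ball $B$ lies in $T_{\xi_r}\cap B(\xi_r,2r)$. If $d(\xi,o)\ge\frac12r$, it contains the segment from $\xi_{r/4}$ to $\xi_{r/2}$. Otherwise it contains $B(o,\frac12r)$, and $\xi_r=o$. Therefore $\mu(B)\simeq rw(\xi_r)$, which implies doubling.

For $q\ge1$, H\"older's inequality along geodesics, Fubini's theorem and \eqref{eq-below} give
\[
\int_B|u-u(\xi_r)|^q\,d\mu\le(2r)^{q-1}\int_Bg(\eta)^q\mu(B\cap T_\eta)\,ds(\eta)\lesssim r^q\int_Bg^q\,d\mu.
\]
Taking $q=1$ gives the Poincar\'e inequality, and taking $q=p$, $B=\clT$ gives the estimate for $u-u(o)$.

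Finally, extend $u$ to $\partial T$ by its limits along rays where these exist and are finite, and by $0$ elsewhere. Every curve in $\clT$ covers the geodesic between its endpoints. So upper gradients on $T$, extended by zero, remain upper gradients on $\clT$.
\end{proof}

\begin{thm}\label{thm-tree}
Let $\theta p<1$. There are a tree $T$ as above and a Borel map $\Phi:Z\to\partial T$ such that $\Bp(Z)$ is the trace space of $\Np(\clT)$ via $\Phi$, with a bounded linear extension operator $E$. The estimates
\[
\|u\circ\Phi\|_{\theta,p}\lesssim\|g_u\|_{L^p(\mu)}\quad\text{and}\quad\|g_{Ef}\|_{L^p(\mu)}\lesssim\|f\|_{\theta,p}
\]
hold with constants depending only on $p$, $\theta$ and $N_d$. The image measure $\Phi_*\nu$ has support $\partial T$, and $u\circ\Phi=0$ a.e.\ if and only if $u$ is an $\Np$-limit of functions with compact support in $T$.
\end{thm}

\begin{proof}
Take $\FF_j$ and $\de$ from Theorem~\ref{thm-mart}, and let $b=\de^{-\theta p}$. The pairs $v=(F,j)$, $F\in\FF_j$, form a tree under inclusion. Let $c(v)$ be the integer power of $2$ with $c(v)\le b^j\nu(F)<2c(v)$. If $v$ has children $v_1,\dots,v_k$, choose a power of $2$
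\[
L(v)\ge c(v)+k^p\sum_{i=1}^kc(v_i).
\]

We build $T$ as follows. From each $v$ hang a path $\Sigma(v)$ of $k$ edges, all with conductance $L(v)$. Join the lower end of its $i$th edge to $v_i$ by a path $\Pi(v_i)$ whose successive conductances are
\[
L(v),\ \tfrac12L(v),\ \dots,\ 2c(v_i),\ c(v_i),\ 2c(v_i),\ \dots,\ \tfrac12L(v_i),\ L(v_i).
\]
We call the edge with conductance $c(v_i)$ the \emph{neck} of $\Pi(v_i)$. The resulting tree is of the required kind, and its rays correspond to the decreasing sequences $F_j\in\FF_j$. Let $\Phi(x)$ be the end of the ray given by the cells containing $x$, and let $\Phi$ be constant on the discarded null set. Since all cells have positive measure, $\Phi_*\nu$ has full support.

Let $u\in\Np(\clT)$ have an upper gradient $g\in L^p(\mu)$. By \eqref{eq-cond},
\[
\int_{\Pi(v_i)}g\,ds\lesssim c(v_i)^{-1/p}\|g\|_{L^p(\Pi(v_i))}\quad\text{and}\quad\int_{\Sigma(v)}g\,ds\le kL(v)^{-1/p}\|g\|_{L^p(\Sigma(v))}.
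\]
Let $G_j(x)$ be the integral of $g$ along the ray to $\Phi(x)$, between the vertices $(F,j)$ and $(F',j+1)$ on it. The paths $\Sigma$ and $\Pi$ have no edges in common, so the choice of $L(v)$ gives
\[
\sum_{j=0}^\infty b^j\|G_j\|_p^p\lesssim\int_Tg^p\,d\mu.
\]
Put $u_j(x)=u((F,j))$ for $x\in F\in\FF_j$. Then $|u_{j+1}-u_j|\le G_j$ and $|u\circ\Phi-u_j|\le\sum_{i\ge j}G_i\to0$ a.e. With $f=u\circ\Phi$, inequality \eqref{eq-Hardy} yields
\begin{equation}\label{eq-tree-trace}
\sum_{j=0}^\infty b^j\|f-u_j\|_p^p\lesssim\int_Tg^p\,d\mu.
\end{equation}
As $\|f-f_j\|_p\le2\|f-u_j\|_p$, Theorem~\ref{thm-mart} gives the trace estimate.

For $f\in\Bp(Z)$ let $Ef((F,j))=f_F$. Let $Ef$ be continuous on $T$, linear on the necks and constant on all other edges, and extend it to $\clT$ as in Lemma~\ref{lem-tree}. By \eqref{eq-cond} and Theorem~\ref{thm-mart},
\[
\int_Tg_{Ef}^p\,d\mu\le\sum_{j=1}^\infty b^j\|f_j-f_{j-1}\|_p^p\lesssim\|f\|_{\theta,p}^p.
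\]
The $L^p$-norms in both directions are controlled by Lemma~\ref{lem-tree}, the identity $Ef(o)=f_Z$ and the term $j=0$ in \eqref{eq-tree-trace}. Moreover, $Ef\circ\Phi=\lim_jf_j=f$ a.e.

Finally, assume that $u\circ\Phi=0$ a.e. Modify $u$ below each vertex $v=(F,j)$, $F\in\FF_j$, by keeping the value $u(v)$ down to the next necks, passing linearly to $0$ along them, and continuing by $0$. The new function has compact support in $T$. Its difference from $u$ vanishes at $o$ and has energy at most a constant times $b^j\|u_j\|_p^p$ plus the energy of $u$ below these vertices. By \eqref{eq-tree-trace} and Lemma~\ref{lem-tree}, the difference tends to $0$ in $\Np$ as $j\to\infty$. The converse follows from the boundedness of the trace.
\end{proof}

\section{Failure when $\theta p\ge1$}\label{sect-sharp}

\emph{In the last two sections, $(Y,\mu)$ is complete and $\mu$ is doubling and supports a $p$-Poincar\'e inequality. We write $\|u\|=\|u\|_{\Np(Y)}$. Constants may depend on $Y$ and on the trace and extension bounds.}

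\medskip

The obstruction comes from the following fact. On a ball of large measure, a Newtonian function can be multiplied by a rapidly oscillating function with only a bounded increase of its norm, up to a uniformly small error.

\begin{lem}\label{lem-mult}
There is $s>0$ with the following property. Let $B\subset Y$ be a ball of radius $r$, $u\in\Np(Y)$, $a=u_{5B}$ and $L\ge1$. If $\psi$ is $L/r$-Lipschitz, $|\psi|\le2$ and $\psi=0$ outside $2B$, then there is $w\in\Np(Y)$ with
\[
\|w\|\lesssim\|u\|\quad\text{and}\quad\sup_Y|w-(u-a)\psi|\lesssim L^s\frac{\min\{r,1\}}{\mu(B)^{1/p}}\|u\|.
\]
\end{lem}

\begin{proof}
Let $\rho=r/L$, and let $B_i$ be the balls of radius $\rho$ centered at a maximal $\rho$-separated set. Let $\tilde u=\sum_iu_{B_i}\phi_i$, where $\{\phi_i\}$ is a $C/\rho$-Lipschitz partition of unity with $\phi_i=0$ outside $2B_i$. On $B_i$, both $|\tilde u-u_{B_i}|$ and $\rho g_{\tilde u}$ are at most $C\fint_{5B_i}|u-u_{5B_i}|\,d\mu$. By \eqref{eq-pp} and bounded overlap, $\|\tilde u\|\lesssim\|u\|$ and $\|u-\tilde u\|_{L^p(Y)}\lesssim\rho\|u\|$. Hence $w=(u-\tilde u)\psi$ satisfies $\|w\|\lesssim\|u\|$.

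If $2B_i$ meets $2B$, then $B_i\subset5B$ and, by doubling, $\mu(5B)\lesssim L^s\mu(B_i)$. So $|\tilde u-a|\lesssim L^s\fint_{5B}|u-a|\,d\mu$ on $2B$. Now apply the Poincar\'e inequality if $r\le1$, and H\"older's inequality if $r>1$.
\end{proof}

We next describe the example. For a word $\om\in\{0,1\}^m$, $m\ge0$, let
\[
v_\om=\biggl(\sum_{k=1}^m\om_k4^{-k},\ \tfrac12\,4^{-m}\biggr)\in\R^2.
\]
For $m\ge1$ let $I_\om$ be the segment from $v_{(\om_1,\dots,\om_{m-1})}$ to $v_\om$. These segments form a binary tree which accumulates on the Cantor set $K=\{(\sum_k\om_k4^{-k},0):\om_k\in\{0,1\}\}$. Let $K_\om$ be the part of $K$ with initial digits $\om$, and let $Z=K\cup\bigcup_\om I_\om$. Define $\nu$ by
\[
\nu(K_\om)=2^{-m}\quad\text{and}\quad\nu(I_\om)=4^{-m\theta p},\qquad\om\in\{0,1\}^m,
\]
with $\nu$ proportional to length on each segment. This measure is finite when $\theta p\ge1$.

\begin{prop}\label{prop-plane}
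If $\theta p\ge1$, then for this $Z$ and $\nu$ the space $\Bp(Z)$ is not the trace space of $\Np(Y)$ via any Borel map $\Phi$.
\end{prop}

\begin{proof}
Assume that it is. Let $n$ be large; no constant below depends on $n$. Fix a word $\om^0$ of length $n$, and let $W$ consist of its $2^n$ continuations of length $2n$. Let $\sigma$ be the restriction of $\nu$ to $\bigcup_{\om\in W}I_\om$, normalized to have mass $1$.

1.\ We claim that
\begin{equation}\label{eq-hub}
2^n\inf_{c\in\R}\int|F-c|^p\,d\sigma\lesssim\|F\|_{\theta,p}^p\quad\text{for }F\in\Bp(Z).
\end{equation}
Since $\nu(I_\om)\le\nu(K_\om)$, Proposition~\ref{prop-osc} gives
\[
\sum_{\om\in W}\fint_{I_\om}|F-F_{K_\om}|^p\,d\nu\lesssim4^{2n\theta p}\sum_{\om\in W}\osc(F,I_\om\cup K_\om)\lesssim\|F\|_{\theta,p}^p.
\]
It also gives
\[
\inf_c\sum_{\om\in W}|F_{K_\om}-c|^p\le4^n\osc(F,K_{\om^0})\lesssim4^{n(1-\theta p)}\|F\|_{\theta,p}^p,
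\]
and \eqref{eq-hub} follows.

2.\ We find a ball of large measure in $Y$. As $\Phi$ is injective a.e., $\tilde\sigma=\Phi_*\sigma$ has no atoms. Hence
\[
\sup_y\tilde\sigma(B(y,t))^2\le\int\tilde\sigma(B(y,2t))\,d\tilde\sigma(y)\to0,\quad\text{as }t\to0.
\]
Let $N_1$ be such that every ball in $Y$ is covered by $N_1$ balls of a quarter of its radius. The infimum $r_0$ of the radii of balls with $\tilde\sigma$-measure at least $1/2N_1$ is then positive. Choose such a ball $B=B(y_0,r)$ with $r<2r_0$. Covering $2B$ by balls of radius $\frac12r<r_0$ shows that $\tilde\sigma(2B)\le\frac12$.

Let $\phi=\min\{1,(2-d(\cdot,y_0)/r)_+\}$ and $h=\phi\circ\Phi$. Then
\begin{equation}\label{eq-balanced}
\sigma(\{h=1\})\gtrsim1\quad\text{and}\quad\sigma(\{h=0\})\gtrsim1.
\end{equation}
By \eqref{eq-hub} and the boundedness of the trace,
\begin{equation}\label{eq-big}
2^n\lesssim\|\phi\|^p\lesssim\frac{\mu(B)}{\min\{r,1\}^p}.
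\end{equation}

3.\ We find an arc on which $h$ varies. The quantity
\[
\Delta(I,I')=\fint_I\fint_{I'}|h(x)-h(y)|\,d\nu(y)\,d\nu(x)
\]
satisfies the triangle inequality, and by \eqref{eq-balanced} we have $\Delta(I_{\om^0},I_\om)\gtrsim1$ for some $\om\in W$. Hence two consecutive segments $I$ and $I'$ on the way from $I_{\om^0}$ to $I_\om$ satisfy $\Delta(I,I')\gtrsim1/n$. Let their generations be $m$ and $m+1$, and put $\ell=4^{-m}$. Parametrize $\Gamma=I\cup I'$ by $\gamma:[0,1]\to\Gamma$, mapping the two halves affinely onto $I$ and $I'$.

With $H=h\circ\gamma$ we have $\iint|H(x)-H(y)|\,dx\,dy\ge5\kappa$, where $\kappa=c/n$ for some $c>0$. Choose quantiles $\la_0\le\la_1$ with
\[
|\{H<\la_0\}|\le\kappa\le|\{H\le\la_0\}|\quad\text{and}\quad|\{H>\la_1\}|\le\kappa\le|\{H\ge\la_1\}|.
\]
Since $0\le H\le1$, the double integral is at most $\la_1-\la_0+4\kappa$. So $\la_1-\la_0\ge\kappa$.

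4.\ Divide $[0,1]$ into $M$ equal intervals $U_1,\dots,U_M$, and let
\[
J_M(F)=\sum_{j=1}^{M-1}\fint_{U_j}\fint_{U_{j+1}}|F(\gamma(x))-F(\gamma(y))|^p\,dy\,dx.
\]
On $\Gamma$, the measure $\nu$ is comparable to the image of $\ell^{\theta p}\,dx$. Thus $J_M(F)\lesssim M\ell^{-\theta p}O_{C\ell/M}(F)$. Let $J=\sum_MJ_M$, summed over the powers of $2$ in $[n^2,n^3]$. As $M\le M^{\theta p}$, Proposition~\ref{prop-osc} gives
\begin{equation}\label{eq-J}
J(F)\lesssim\|F\|_{\theta,p}^p.
\end{equation}

Put $L=n^5$. For such an $M$, pick independent uniformly distributed points $x_j\in U_j$. They all miss a given set of measure at least $\kappa$ with probability at most $e^{-M\kappa}\le\frac14$. With probability at least $\frac12$, they therefore hit both $\{H\le\la_0\}$ and $\{H\ge\la_1\}$. In that case $|H(x_j)-H(x_{j+1})|\ge\kappa/M\ge1/L$ for some $j$. Since $\fint_0^L|e^{ikt}-1|^p\,dk\gtrsim1$ when $|t|\ge1/L$, we get $\fint_0^LJ_M(e^{ikh})\,dk\gtrsim1$.

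Summing over $M$, we find $k\in[0,L]$ such that one of the functions $\psi=\sin k\phi$ and $\psi=1-\cos k\phi$ satisfies
\begin{equation}\label{eq-log}
J(\psi\circ\Phi)\gtrsim\log n.
\end{equation}

5.\ Let $f=(1-16\dist(\cdot,\Gamma)/\ell)_+$. The set $\{f>0\}$ misses $K$ and meets boundedly many segments, of generations within a bounded distance from $m$. Hence $\nu(\{f>0\})\lesssim\ell^{\theta p}$ and $\sigma(\{f>0\})\lesssim2^{-n}$. Testing $\osc(f,S)$ with $c=\inf_Sf$ gives $O_t(f)\lesssim\min\{1,t/\ell\}^p\ell^{\theta p}$. Thus $\|f\|_{\Bp(Z)}\lesssim1$, and $f=u\circ\Phi$ a.e.\ for some $u$ with $\|u\|\lesssim1$.

Let $a=u_{5B}$. By \eqref{eq-big}, the error in Lemma~\ref{lem-mult} is at most $\eta=Cn^{5s}2^{-n/p}$. If $|a|\ge\frac12$, apply the lemma with $\phi$ in place of $\psi$. Then $|w\circ\Phi+ah|\le\eta$ outside a set of $\sigma$-measure $\lesssim2^{-n}$, so \eqref{eq-balanced} and \eqref{eq-hub} give $2^n\lesssim\|w\|^p\lesssim1$.

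If $|a|<\frac12$, apply it with $\psi$ from \eqref{eq-log}. Then $|w\circ\Phi-(1-a)\psi\circ\Phi|\le\eta$ a.e.\ on $\Gamma$, and \eqref{eq-J} gives
\[
\log n\lesssim J(w\circ\Phi)+n^3\eta^p\lesssim1.
\]
Both conclusions are false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Theorem~\ref{thm-tree} and Lemma~\ref{lem-tree} give (a)$\Rightarrow$(b), the injectivity of $\Phi$ being automatic by Section~\ref{sect-Besov}. The implication (b)$\Rightarrow$(c) is trivial, and (c)$\Rightarrow$(a) is Proposition~\ref{prop-plane}.
\end{proof}

\begin{remark}\label{rmk-biLip}
Let $Z=[0,\frac12]$ and $d\nu=e^{-1/x}\,dx$. Then $\Bp(Z)$ is never the trace space of $\Np(Y)$ via a biLipschitz $\Phi$. Suppose otherwise, and fix a ball $B\supset\Phi(Z)$. For small $t$ let $I=[t,t+t^2]$ and $f=(1-\dist(\cdot,I)/t^2)_+$. The density of $\nu$ is comparable to a constant on $\{f>0\}$. So $f$ has an extension $u$ with $\|u\|^p\lesssim\nu(I)t^{-2\theta p}$, which decays faster than any power of $t$. Then so does $u_{5B}$.

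Apply Lemma~\ref{lem-mult} with $L\simeq t^{-3}$ and a Lipschitz function $\psi$ such that $\psi(\Phi(x))=\sin(x/t^3)$. It gives $w\circ\Phi=\sin(x/t^3)+o(1)$ uniformly a.e.\ on $I$. By Proposition~\ref{prop-osc}, $\nu(I)t^{-3\theta p}\lesssim\|w\|^p\lesssim\nu(I)t^{-2\theta p}$, which fails as $t\to0$.
\end{remark}

\section{Failure for nondoubling metric spaces}\label{sect-spheres}

High-dimensional spheres carry many functions of low energy, although all functions with small support have high energy. This phenomenon is familiar from the noisy hypercube, see Lee--Oveis Gharan--Trevisan \cite{LOT}. We show that it cannot occur for traces from $Y$.

We use the following theorem of Grigor'yan--Netrusov--Yau \cite[Theorem~1.1]{GNY}. If $\sigma$ is a nonatomic Borel probability measure on $Y$ and $k\ge1$, then there are $k$ annuli $A_i=\{y:r_i\le d(y,y_i)<R_i\}$ with $\sigma(A_i)\ge c/k$, such that the sets $2A_i=\{y:\frac12r_i\le d(y,y_i)<2R_i\}$ are pairwise disjoint. Here $r_i\ge0$, and $c>0$ depends only on the doubling constant of $Y$.

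Let $\sigma_N$ be the normalized surface measure on the unit sphere $\mathbf S^{N-1}\subset\R^N$, equipped with the Euclidean distance.

\begin{lem}\label{lem-expand}
For $0<t<1$ there is $\epsilon>0$ such that, for all large $N$, all $t'\in[t,2t]$ and all $F\in L^p(\sigma_N)$ with $\sigma_N(\{F\ne0\})\le\epsilon$,
\[
\int|F|^p\,d\sigma_N\le(8p)^p\int\fint_{B(x,t')}|F(x)-F(y)|^p\,d\sigma_N(y)\,d\sigma_N(x).
\]
\end{lem}

\begin{proof}
Let $x$ be uniformly distributed on the sphere and $y$ uniformly in $B(x,t')$. We claim that $\mathbf P(x\in A,\,y\notin A)\ge\frac18\sigma_N(A)$ if $\sigma_N(A)\le\epsilon$. By the rearrangement inequality of Baernstein--Taylor \cite{BT}, caps maximize $\int_A\int_A\chi_{\{|x-y|<t'\}}\,d\sigma_N\,d\sigma_N$ among sets of given measure. So we may assume that $A=\{x_1>s\}$.

As $\sqrt Nx_1$ is asymptotically Gaussian, $\sqrt Ns$ is as large as we wish when $\epsilon$ is small and $N$ is large. Let $\kappa=(1-t^2/8)^{-1}$. The density of $x_1$ is proportional to $(1-x_1^2)^{(N-3)/2}$, and $(1-\kappa^2x_1^2)_+\le(1-x_1^2)e^{-(\kappa^2-1)x_1^2}$. A change of variables thus gives
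\[
\sigma_N(\{x_1>\kappa s\})\le\kappa e^{-(\kappa^2-1)s^2(N-3)/2}\sigma_N(A)\le\tfrac12\sigma_N(A).
\]
Given $x$, with probability at least $\frac12$ we have $|x-y|\ge\frac12t$, i.e.\ $\langle x,y\rangle\le1/\kappa$. Given also $\langle x,y\rangle$, the component of $y$ orthogonal to $x$ is symmetrically distributed. So if $s<x_1\le\kappa s$, then $y_1\le s$ with probability at least $\frac14$. This proves the claim.

Applying the claim to the superlevel sets of $|F|^p$ gives
\[
\int|F|^p\,d\sigma_N\le8\,\mathbf E\bigl(|F(x)|^p-|F(y)|^p\bigr)_+\le8p\,\mathbf E\bigl(|F(x)|^{p-1}|F(x)-F(y)|\bigr),
\]
and H\"older's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-spheres}]
Let $e_0,e_1,\dots$ be an orthonormal basis of $\ell^2$, with $\R^N$ spanned by $e_1,\dots,e_N$. For $N\ge4$ put $\rho_N=4^{-N}/10$ and $S_N=4^{-N}e_0+\rho_N\mathbf S^{N-1}$. We identify $S_N$ with $\mathbf S^{N-1}$, and let
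\[
Z=\{0\}\cup\bigcup_NS_N,\qquad\nu=\sum_N2^{-N}\sigma_N,\qquad c_N=2^{-N}\rho_N^{-\theta p}.
\]
The distance from $S_N$ to the rest of $Z$ exceeds $7\rho_N$. Suppose that $\Bp(Z)$ is the trace space of $\Np(Y)$ via $\Phi$. Fix a small $t>0$, take $\epsilon$ from Lemma~\ref{lem-expand} and an integer $k\ge1/\epsilon$, and then let $N$ be large. The implicit constants below are independent of $t$, $k$ and $N$. By Lemma~\ref{lem-expand},
\begin{equation}\label{eq-small}
t^{-\theta p}c_N\int|F|^p\,d\sigma_N\lesssim\|F\|_{\theta,p}^p\quad\text{if }\sigma_N(\{F\ne0\})\le\epsilon.
\end{equation}

For a unit vector $a\in\R^N$, let $f_a(x)=\sqrt N\langle a,x\rangle$ on $S_N$ and $f_a=0$ elsewhere. Under $\sigma_N$, the distribution of $f_a$ has $p$th moment and density bounded independently of $N$. If $r\le7\rho_N$, then rotation invariance gives $\EE_r(f_a)\lesssim2^{-N}(r/\rho_N)^p$. If $r>7\rho_N$ and $y\in S_N$, then $B(y,r)$ only meets spheres of radius less than $r/7$. Slicing along $e_0$ covers it by five sets of diameter less than $r$, so $\EE_r(f_a)\lesssim2^{-N}$ by \eqref{eq-Aldaz}. Hence $\|f_a\|_{\Bp(Z)}^p\lesssim c_N$.

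We can choose extensions $U(a)$ of $f_a$, with $\|U(a)\|^p\lesssim c_N$, which are odd and continuous in $a$. Indeed, start with any extensions $u_a$ obeying this bound. For $a$ near $a'$, the function $u_{a'}+\sum_i(a_i-a_i')u_{e_i}$ extends $f_a$ and obeys twice the bound. Glue these local choices by a finite partition of unity, and take the odd part.

The measure $\sigma=\Phi_*\sigma_N$ is nonatomic. Take $2k$ annuli from the theorem quoted above, and keep $k$ of them with $\sigma(2A_i)\le1/k$. Let $0\le\phi_i\le1$ be piecewise linear functions of $d(\cdot,y_i)$, equal to $1$ on $A_i$ and $0$ outside $2A_i$. Then
\[
g_{\phi_i}\lesssim r_i^{-1}\chi_{B(y_i,2r_i)}+R_i^{-1}\chi_{B(y_i,3R_i)},
\]
where the first term is omitted if $r_i=0$.

Cover each of these at most $2k$ balls $B$, with radius $r_B$, by balls $B'$ of radius $r_B/k$ centered at a maximal $r_B/k$-separated subset. The total number of balls $B'$ is bounded in terms of $k$ and $Y$, so we may assume that it is less than $N$. By the Borsuk--Ulam theorem there is $a$ such that $u=U(a)$ has mean zero on every $B'$. By \eqref{eq-pp} and bounded overlap, $r_B^{-p}\int_B|u|^p\,d\mu\lesssim k^{-p}\|u\|^p$ for each $B$. Since the sets $2A_i$ are disjoint, this gives
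\[
\sum_{i=1}^k\|u\phi_i\|^p\lesssim(1+k^{1-p})\|u\|^p\lesssim c_N.
\]
Applying \eqref{eq-small} to the traces of $u\phi_i$, we obtain
\[
t^{-\theta p}\int_A|f_a|^p\,d\sigma_N\lesssim1,\quad\text{where }A=\Phi^{-1}\Bigl(\bigcup_iA_i\Bigr).
\]
But $\sigma_N(A)\ge c/2$ and $f_a$ has bounded density, so the integral is $\gtrsim1$. This is a contradiction for small $t$.
\end{proof}

\end{document}
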